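\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\def\R{\mathbb R} \def\Z{\mathbb Z} \def\D{\mathbb D} \def\E{\mathbb E}
\def\G{\Gamma} \def\m{\mathfrak m} \def\hyp{{\rm hyp}}
\def\PSL{\operatorname{PSU}(1,1)}
\def\Homeo{\operatorname{Homeo}_{+}(S^1)}
\def\tHomeo{\widetilde{\operatorname{Homeo}}_{+}(S^1)}
\def\vol{\operatorname{vol}} \def\sgn{\operatorname{sgn}}
\def\ent{\operatorname{ent}} \def\length{\operatorname{length}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Sharp curvature estimates and entropy rigidity for surface group actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the curvature $K$ of Thurston's connection associated with a harmonic measure for an action of a Fuchsian group on the circle. Adachi, Matsuda and Nozawa proved the bound $|K|\le1$ and a Gauss--Bonnet formula for lattice actions without finite orbits. We improve the bound to $|K|+\frac13|dK|\le1$, where the constant $\frac13$ is optimal, for every action of every Fuchsian group. The Gauss--Bonnet formula holds for every lattice action. As an application we extend Matsumoto's rigidity theorem to all Euler numbers: the entropy of a harmonic measure is at least the normalized Euler number, and the extremal actions with nonzero Euler number are exactly those semiconjugate to holonomies of conformal branched hyperbolic structures.
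\end{abstract}

\section{Introduction}

Let $\G$ be a lattice in $\PSL$, the group of orientation-preserving isometries of the Poincar\'e disk $\D$, and let $e(\Sigma)$ be the Euler characteristic of the orbifold $\Sigma=\G\backslash\D$. The Euler number of an action $\rho:\G\to\Homeo$ satisfies $|e(\rho)|\le|e(\Sigma)|$, and $e(\rho)=e(\Sigma)$ forces $\rho$ to be semiconjugate to the Fuchsian action $\rho_0$. For closed surfaces these are the theorems of Milnor--Wood \cite{Milnor,Wood} and Matsumoto \cite{Matsumoto}. Cusps were treated by Burger--Iozzi--Wienhard \cite{BIW}.

Frankel \cite{Frankel} and Thurston \cite{Thurston} suggested deriving such results from harmonic measures, and Adachi--Matsuda--Nozawa \cite{AMN1} carried this out. For a torsion-free lattice and an action without finite orbits, they showed that Thurston's averaged connection has a weak curvature $K\vol$ with $|K|\le1$ a.e., and that $\int_\Sigma K\vol=2\pi e(\rho)$. They allowed torsion in \cite{AMN2}. This curvature bound gives rigidity only at the two extreme Euler numbers. In this article we replace it by three stronger estimates and obtain a rigidity theorem for every Euler number.

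We first describe the objects involved. Let $\G$ now be any discrete subgroup of $\PSL$. By a \emph{harmonic measure} for $\rho$ we mean a family $\mu=\{\mu_z\}_{z\in\D}$ of probability measures on $S^1$ such that $z\mapsto\mu_z(B)$ is harmonic for every Borel set $B$ and $\mu_{\gamma z}=\rho(\gamma)_*\mu_z$ for $\gamma\in\G$. For a lattice this is the usual notion, disintegrated along the fibers of the suspension bundle. If the fiber over $z$ is parametrized by the distribution function of $\mu_z$, the leaves become graphs of harmonic functions. The \emph{connection associated with} $\mu$ is the one whose slope is the mean slope of these graphs (see Section \ref{s:conn}). We denote its curvature by $K\vol$. Writing $\mu_z=h(z,\cdot)\mu_0$, we also consider the $\G$-invariant function
\[
I(z)=\int_{S^1}|d_z\log h(z,t)|_\hyp^2\,\mu_z(dt)\in[0,1].
\]

Our main result is the following.

\begin{thm}\label{thm:main}
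Let $\G$ be a discrete subgroup of $\PSL$, $\rho:\G\to\Homeo$ any homomorphism, and $\mu$ a harmonic measure for $\rho$. The connection associated with $\mu$ is real analytic, and its curvature has the following properties.
\begin{enumerate}
\item At every point of $\D$,
\[
|K|+\tfrac13\,|dK|_\hyp\le1 .
\]
The constant $\frac13$ cannot be increased, even if $\Sigma$ is required to be a closed surface of genus two.
\item At every point of $\D$, we have $|K|\le I$.
\item The Hermitian matrix $A=(a_{mn})_{m,n\ge1}$ defined by
\[
-\frac{K(z)}{(1-|z|^2)^2}=\sum_{m,n\ge1}mn\,a_{mn}\,\bar z^{\,m-1}z^{n-1}
\]
has operator norm at most $1$ on $\ell^2$.
\item If $\G$ is a lattice, then $e(\rho)=\frac1{2\pi}\int_\Sigma K\vol$.
\end{enumerate}
\end{thm}

Each of (1), (2) and (3) contains the bound $|K|\le1$; for (3), note that $a_{11}=-K(0)$ and that the origin is arbitrary. The principal new estimate is (1). It does not use the isoperimetric inequality, and comes instead from an explicit positive kernel on triples of ideal points. Pulling back the orientation of triples by a boundary map is a standard method in bounded cohomology; see Iozzi's proof of Matsumoto's theorem \cite{Iozzi}. For the Fuchsian-type curvatures $K\vol=-f^*\vol$ with $f:\D\to\D$ holomorphic, the Schwarz--Pick lemma for derivatives \cite{Beardon} gives (1) with the constant $\frac12$. Thus the optimal constant for general actions differs from the classical one.

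Inequality (2) can also be read off from the proof in \cite{AMN1} by the Cauchy--Schwarz inequality, and it is close to the estimate in \cite[\S6]{BCG}. What is new there is the case of equality. For a lattice, put
\[
\ent(\mu)=\frac1{\vol(\Sigma)}\int_\Sigma I\vol\in[0,1].
\]
This is the Furstenberg entropy of $\mu$ for the Brownian motion generated by the Laplacian (see \cite{Kaimanovich}); we use only the formula above.

\begin{thm}\label{thm:rig}
Let $\G$ be a lattice in $\PSL$ and $\mu$ a harmonic measure for $\rho:\G\to\Homeo$. Then
\begin{equation}\label{eq:entMW}
|e(\rho)|\le\ent(\mu)\,|e(\Sigma)|.
\end{equation}
If $e(\rho)<0$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] Equality holds in \eqref{eq:entMW}.
\item[(b)] $K\vol=-f^*\vol$ for some holomorphic map $f:\D\to\D$.
\item[(c)] The matrix $A$ has the eigenvalue $1$.
\item[(d)] There are a homomorphism $\rho_1:\G\to\PSL$, a nonconstant $\rho_1$-equivariant holomorphic map $f:\D\to\D$, and a semiconjugacy $\m$ from $\rho$ to $\rho_1$.
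\end{enumerate}
Under (d), $\mu$ is the only harmonic measure for $\rho$, and
\begin{equation}\label{eq:Poi}
\mu_z(dt)=\frac{1-|f(z)|^2}{|\m(t)-f(z)|^2}\,\nu(dt)
\end{equation}
for a probability measure $\nu$ on $S^1$.
\end{thm}

The case $e(\rho)>0$ follows by reversing the orientation of $S^1$. If $e(\rho)=0$, equality in \eqref{eq:entMW} means that $\mu_0$ is invariant. If $e(\rho)=e(\Sigma)$, then (a) is automatic and $f$ is an isometry. So the theorem contains the rigidity theorems above and the description of harmonic measures in \cite{AMN1,AMN2}.

The pair $(f,\rho_1)$ in (d) is a conformal branched hyperbolic structure on $\Sigma$. These structures are plentiful, and \eqref{eq:entMW} is therefore sharp in the whole range of Euler numbers.

\begin{cor}\label{cor:min}
Let $\G$ be a torsion-free lattice and $e(\Sigma)\le n<0$, with $n\in\Z$ if $\Sigma$ is closed. The least entropy of a harmonic measure for an action with Euler number $n$ is $n/e(\Sigma)$. If $\Sigma$ is closed, the conjugacy classes of the representations $\rho_1$ to which the minimizing actions are semiconjugate correspond bijectively to the effective divisors of degree $n-e(\Sigma)$ on $\Sigma$.
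\end{cor}

This parallels Hitchin's description \cite{Hitchin} of the minima of the energy of harmonic maps among representations into $\PSL$, but here the competitors are all actions by homeomorphisms. For linear representations there are also lower bounds for Lyapunov exponents in terms of degrees \cite{EKMZ,DD}.

Estimate (1) makes Matsumoto's rigidity quantitative, and extends it to surfaces of infinite area.

\begin{cor}\label{cor:Har}
In the setting of Theorem \ref{thm:main}, we have
\[
1\pm K(w)\le e^{3d_\hyp(z,w)}\,(1\pm K(z))\qquad(z,w\in\D).
\]
If $\inf_z e^{3d_\hyp(0,z)}(1+K(z))=0$, then $K\equiv-1$ and $\rho$ is semiconjugate to $\rho_0$. If $\Sigma$ is closed of diameter $D$, and $\delta=1-e(\rho)/e(\Sigma)$, then $e^{-3D}\delta\le1+K\le e^{3D}\delta$.
\end{cor}

Two questions that we could not settle are stated in Remark \ref{rem:open}.

\paragraph{Convention.}
We identify $S^1=\R/2\pi\Z$ with the unit circle. The metric on $\D$ has curvature $-1$, and $\vol$ is its area form. We write $\lambda$ for the normalized Lebesgue measure on the circle, $P(z,\xi)=(1-|z|^2)/|\xi-z|^2$, and $\lambda_z=P(z,\cdot)\lambda$. A \emph{semiconjugacy} from $\rho$ to $\rho_1$ is a continuous monotone map $\m:S^1\to S^1$ of degree one with $\m\circ\rho(\gamma)=\rho_1(\gamma)\circ\m$ for all $\gamma$.

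\section{Preliminaries}

\subsection{Harmonic measures and their boundary values}\label{s:bdry}

For a lattice, a finite harmonic measure on the suspension foliation in the sense of Garnett \cite{Garnett} lifts to a measure $\vol(dz)\,\mu_z(dt)$ on $\D\times S^1$, with $\mu_z$ harmonic in $z$ and equivariant. The mass $\mu_z(S^1)$ is a positive harmonic function on $\Sigma$, hence constant (see \cite[\S3.1]{AMN1}). After normalization we obtain a harmonic measure in our sense.

Let $\mu$ be a harmonic measure for an action of any discrete group $\G$. Apply Fatou's theorem to the bounded harmonic functions $\int u\,d\mu_z$, with $u$ in a countable dense subspace of $C(S^1)$ over $\mathbb Q$. This gives an essentially unique measurable family of probability measures $\{\nu_\xi\}_{\xi\in\partial\D}$ such that
\begin{equation}\label{eq:bdry}
\mu_z=\int\nu_\xi\,\lambda_z(d\xi).
\end{equation}
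By uniqueness, $\nu_{\gamma\xi}=\rho(\gamma)_*\nu_\xi$ a.e. Conversely, every equivariant family $\{\nu_\xi\}$ defines a harmonic measure. Such a family always exists, because the action of $\G$ on $\partial\D$ is amenable \cite[\S4.3]{Zimmer}.

It is convenient to use probabilistic notation. Let $(\xi,t)$ be a random point of $\partial\D\times[0,2\pi)$ with law $\lambda(d\xi)\nu_\xi(dt)$. Then
\[
\mu_z(B)=\E[P(z,\xi)1_B(t)],\qquad h(z,t)=\E[P(z,\xi)\mid t].
\]
Using a regular conditional distribution, we may assume that each $h(\cdot,t)$ is a positive harmonic function with $h(0,t)=1$. To allow for atoms, take $U$ uniform on $[0,1]$ and independent of $(\xi,t)$, and put
\[
\theta=2\pi\bigl(\mu_0([0,t))+U\mu_0(\{t\})\bigr).
\]
Then $\theta$ is uniform on $[0,2\pi]$, and $t=q(\theta)$ a.s.\ for a nondecreasing function $q$. Moreover $\xi$ and $\theta$ are conditionally independent given $t$. Independent copies of $(\xi,t,\theta)$ are denoted by $(\xi_j,t_j,\theta_j)$. Ties between $t_1$ and $t_2$ are broken symmetrically, so that
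\begin{equation}\label{eq:ties}
\E[\sgn(\theta_2-\theta_1)\mid\xi_1,t_1,\xi_2,t_2]=\sgn(t_2-t_1).
\end{equation}

\subsection{Harnack's inequality and inner functions}

A nonnegative harmonic function $u$ on $\D$ satisfies $|du|_\hyp\le u$, with equality for $u=P(\cdot,\xi)$. This gives $I\le1$, and it justifies the differentiations under integral signs below. By dominated convergence $I$ is continuous.

A holomorphic map $f:\D\to\D$ is \emph{inner} if its boundary values satisfy $|f(\xi)|=1$ a.e. In that case $f_*\lambda_z=\lambda_{f(z)}$ for all $z$ (L\"owner's lemma).

\subsection{The Euler number}\label{s:euler}

For $g\in\tHomeo$ let $\tau(g)=\lim_n g^n(0)/2\pi n$ be its translation number. Suppose that $\G$ is torsion-free, and let $S\subset\Sigma$ be a compact connected subsurface with nonempty boundary. Its boundary loops $c_1,\dots,c_m$ are oriented as $\partial S$. Since $\pi_1S$ is free, its action on $S^1$ lifts to a homomorphism $\tilde\rho:\pi_1S\to\tHomeo$. Put
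\[
e(\rho;S)=-\sum_{i=1}^m\tau(\tilde\rho(c_i)),
\]
which does not depend on the lift.

If $\G$ is a lattice with cusps, then $e(\rho)=e(\rho;S)$ for the surface $S$ obtained by cutting off the cusps \cite{BIW}. If $\Sigma$ is closed, the same holds with $S$ the complement of a disk \cite{Milnor,Wood}. For a lattice with torsion, $e(\rho)=e(\rho|_\Pi)/[\G:\Pi]$, where $\Pi$ is a torsion-free subgroup of finite index. The signs are those of \cite{AMN1}, so that $e(\rho_0)=e(\Sigma)$.

\section{The curvature of the connection associated with a harmonic measure}

We prove Theorem \ref{thm:main} in five steps.

\subsection{Step 1: The connection}\label{s:conn}

For $t\in[0,2\pi)$ define
\[
\varphi(z,t)=2\pi\bigl(\mu_z([0,t))+\tfrac12\mu_z(\{t\})\bigr)=\pi+\pi\int_{[0,2\pi)}\sgn(t-s)\,\mu_z(ds),
\]
and extend it by $\varphi(z,t+2\pi)=\varphi(z,t)+2\pi$. This function is harmonic in $z$. For $t<t'$, the difference $\varphi(z,t')-\varphi(z,t)$ is $2\pi$ times the mass of $[t,t']$ for the periodic lift of $\mu_z$, with the endpoints counted with weight $\frac12$. Hence, if $\tilde\rho(\gamma)$ is a lift of $\rho(\gamma)$, the harmonic function
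\begin{equation}\label{eq:beta}
\beta_\gamma(z)=\varphi(\gamma z,\tilde\rho(\gamma)t)-\varphi(z,t)
\end{equation}
is independent of $t$. Let $\G$ act on $\D\times S^1$ by $(z,\vartheta)\mapsto(\gamma z,\vartheta+\beta_\gamma(z))$, and put
\[
\alpha=\int_{S^1}d_z\varphi(z,t)\,\mu_z(dt),\qquad\bar\omega=d\vartheta-\alpha .
\]
By \eqref{eq:beta} and the equivariance of $\mu$, we have $\gamma^*\alpha=\alpha+d\beta_\gamma$. So $\bar\omega$ is a $\G$-invariant connection form. We define $K$ by $K\vol=d\alpha$, so that the holonomy around a disk is the rotation by the integral of $K\vol$.

If $\mu_0$ has no atoms, the map $(z,t)\mapsto(z,\varphi(z,t))$ sends $\mu_z$ to $\lambda$ and sends the leaves to the graphs of the functions $\varphi(\cdot,t)$. Thus $\bar\omega$ and $K$ are the connection and curvature of \cite[\S3.3]{AMN1}.

With $P_j=P(z,\xi_j)$, the definitions read
\begin{equation}\label{eq:K}
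\alpha=\pi\E[\sgn(t_2-t_1)P_2\,dP_1],\qquad K\vol=-\pi\E[\sgn(t_2-t_1)\,dP_1\wedge dP_2].
\end{equation}
The expansion $P(z,\xi)=1+\sum_{m\ge1}\bigl((z\bar\xi)^m+(\bar z\xi)^m\bigr)$ shows that $\alpha$ and $K$ are real analytic.

Moving the origin of $S^1$ changes $\alpha$ by an exact form, and so does not change $K$. Furthermore, $K$ and $I$ depend only on the family $\mu$ and not on $\G$. For $g\in\PSL$, the family $\{\mu_{gz}\}$ is a harmonic measure for the trivial group, with associated functions $K\circ g$ and $I\circ g$. It therefore suffices to prove pointwise estimates at $z=0$.

\subsection{Step 2: The Fourier expansion of the curvature}

In this step we prove (2) and (3), in the manner of Hurwitz's proof of the isoperimetric inequality. Let $H^2_0\subset L^2(\partial\D,\lambda)$ be the closed span of $\xi,\xi^2,\dots$. For $k,l\in H^2_0$ put
\[
B(k,l)=-i\pi\,\E\bigl[\sgn(t_2-t_1)\,\overline{l(\xi_1)}\,k(\xi_2)\bigr],\qquad\hat k(n)=\E[k(\xi)e^{-in\theta}].
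\]
Exchanging the indices $1$ and $2$ shows that $B$ is Hermitian and that
\begin{equation}\label{eq:BIm}
B(k,k)=\pi\E\bigl[\sgn(t_2-t_1)\operatorname{Im}\bigl(\overline{k(\xi_1)}k(\xi_2)\bigr)\bigr].
\end{equation}

\begin{lem}\label{lem:fourier}
Let $k_z(\xi)=\xi/(1-\bar z\xi)^2$. Then
\begin{gather}
K(z)=-(1-|z|^2)^2B(k_z,k_z),\label{eq:KB}\\
B(k,k)=\sum_{n\ne0}\frac{|\hat k(n)|^2}{n}\quad(k\in H^2_0),\qquad I(0)=\sum_{n\ne0}|\hat k_0(n)|^2.\label{eq:fourier}
\end{gather}
\end{lem}

\begin{proof}
We have $dP=\overline{k_z}\,dz+k_z\,d\bar z$ and $\vol=2i\,dz\wedge d\bar z/(1-|z|^2)^2$. Hence
\[
dP_1\wedge dP_2=(1-|z|^2)^2\operatorname{Im}\bigl(\overline{k_z(\xi_1)}k_z(\xi_2)\bigr)\vol ,
\]
and \eqref{eq:KB} follows from \eqref{eq:K} and \eqref{eq:BIm}.

By \eqref{eq:ties} we may replace $t_j$ with $\theta_j$ in the definition of $B$. Insert the $L^2$-convergent series
\[
\sgn u=\frac u\pi+\frac1{\pi i}\sum_{n\ne0}\frac{e^{inu}}n\qquad(|u|<2\pi)
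\]
with $u=\theta_2-\theta_1$. The linear term contributes nothing, since $\E\,k(\xi)=0$. The $n$-th term contributes $-|\hat k(-n)|^2/n$. This gives the first formula in \eqref{eq:fourier}.

At the origin, $\partial_{\bar z}\log h(0,t)=\E[\xi\mid t]=\E[\xi\mid\theta]$, and $|du|_\hyp=|\partial_{\bar z}u|$ for real $u$. The second formula is thus Parseval's identity, because $k_0(\xi)=\xi$ and $\hat k_0(0)=0$.
\end{proof}

The lemma gives
\begin{equation}\label{eq:defect}
I(0)\pm K(0)=\sum_{n\ne0}\Bigl(1\mp\frac1n\Bigr)|\hat k_0(n)|^2\ge0,
\end{equation}
which is (2). Since $k_z=\sum_m m\bar z^{\,m-1}\xi^m$, formula \eqref{eq:KB} gives $a_{mn}=B(\xi^m,\xi^n)$. By Bessel's inequality, $|B(k,k)|\le\sum_n|\hat k(n)|^2\le\|k\|^2$, which is (3).

For the family $\mu_z=\lambda_z$ we have $e^{it}=e^{i\theta}=\xi$. So $K(0)=-1$, and $K\equiv-1$ by invariance under $\PSL$.

\subsection{Step 3: The gradient estimate}

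For $t_0,t_1,t_2\in[0,2\pi)$ let
\[
o(t_0,t_1,t_2)=\sgn(t_1-t_0)+\sgn(t_2-t_1)+\sgn(t_0-t_2).
\]
This is the cyclic orientation of the triple, and it takes values in $\{-1,0,1\}$. Let $W$ be a bounded alternating function of $(\xi_0,\xi_1,\xi_2)$. The three terms of $o$ contribute equally to $\E[oW]$, so
\begin{equation}\label{eq:triple}
\E[o(t_0,t_1,t_2)\,W]=3\,\E\Bigl[\sgn(t_2-t_1)\int W\,\lambda(d\xi_0)\Bigr].
\end{equation}

Write $\xi_j=e^{ix_j}$, and let $r$ be the hyperbolic arc length along the real axis. Then $k_z=\xi+r\xi^2+O(r^2)$. By \eqref{eq:BIm} and \eqref{eq:KB},
\begin{equation}\label{eq:3K}
3K(0)-\partial_rK(0)=-\pi\E[\sgn(t_2-t_1)F(x_1,x_2)],
\end{equation}
where
\[
F(x_1,x_2)=3\sin(x_2-x_1)-\sin(2x_2-x_1)-\sin(x_2-2x_1).
\]
The key point is that $F$ is the average of an alternating kernel whose sign is the orientation of the triple. Put $y_j=\cot(x_j/2)$, $p_j=(1+y_j^2)^{-1}$, and
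\begin{align*}
T&=\sin(x_1-x_0)+\sin(x_2-x_1)+\sin(x_0-x_2),\\
Q&=\tfrac83\,p_0p_1p_2\bigl(3+2(y_0^2+y_1^2+y_2^2)-y_0y_1-y_1y_2-y_2y_0\bigr).
\end{align*}
The function $T$ is twice the signed Euclidean area of the triangle $\xi_0\xi_1\xi_2$. Hence it is alternating and $|T|=o(x_0,x_1,x_2)\,T$. The function $Q$ is bounded and symmetric. It is nonnegative because $y_0y_1+y_1y_2+y_2y_0\le y_0^2+y_1^2+y_2^2$.

\begin{lem}\label{lem:kernel}
We have $\displaystyle\frac1{2\pi}\int_0^{2\pi}TQ\,dx_0=F(x_1,x_2)$.
\end{lem}

\begin{proof}
Let $a=y_1y_2$ and $b=y_1^2+y_2^2$. From $\sin x_j=2p_jy_j$ and $\cos x_j=1-2p_j$ we obtain
\begin{align*}
\sin(x_2-x_1)&=2p_1p_2(y_1-y_2)(1+a),\\
\sin x_1-\sin x_2&=2p_1p_2(y_1-y_2)(1-a),\\
\cos x_2-\cos x_1&=-2p_1p_2(y_1-y_2)(y_1+y_2).
\end{align*}
Using also $2p_0y_0^2=1+\cos x_0$, we can write $T$ and $Q$ as functions of $x_0$:
\begin{align*}
T&=2p_1p_2(y_1-y_2)\bigl[(1+a)+(1-a)\cos x_0-(y_1+y_2)\sin x_0\bigr],\\
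Q&=\tfrac43p_1p_2\bigl[(5+2b-a)+(a-1-2b)\cos x_0-(y_1+y_2)\sin x_0\bigr].
\end{align*}
The mean value of the product of the two brackets is
\[
(1+a)(5+2b-a)+\tfrac12(1-a)(a-1-2b)+\tfrac12(b+2a)=\tfrac32(3+4a+b+2ab-a^2).
\]
So the left hand side of the assertion equals
\begin{equation}\label{eq:common}
4p_1^2p_2^2(y_1-y_2)(3+4a+b+2ab-a^2).
\end{equation}
On the other hand, the product formulas for sine and cosine give
\begin{align*}
F&=\sin(x_2-x_1)(3-2\cos x_1-2\cos x_2)-(\sin x_1-\sin x_2)\\
&=4p_1p_2(y_1-y_2)\bigl[2(1+a)(p_1+p_2)-1\bigr].
\end{align*}
Substituting $p_1+p_2=p_1p_2(2+b)$ and $1=p_1p_2(1+b+a^2)$ turns this into \eqref{eq:common}.
\end{proof}

By \eqref{eq:triple}, \eqref{eq:3K} and Lemma \ref{lem:kernel},
\[
3K(0)-\partial_rK(0)=-\frac\pi3\,\E[o(t_0,t_1,t_2)\,TQ].
\]
The absolute value of the right hand side is at most $\frac\pi3\E[|T|Q]$, a number independent of $\mu$. We evaluate it on the family $\mu_z=\lambda_z$, for which $t_j=x_j$ and $K\equiv-1$. This gives $\frac\pi3\E[|T|Q]=3$. Therefore every harmonic measure satisfies
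\[
|3K(0)-\partial_rK(0)|\le3 .
\]
After rotating $\D$, the derivative $\partial_rK(0)$ can be made equal to either of $\pm|dK|_\hyp(0)$. This proves the inequality in (1).

\subsection{Step 4: Optimality of the constant}

Apply \eqref{eq:triple} to the form $P_0\,dP_1\wedge dP_2+P_1\,dP_2\wedge dP_0+P_2\,dP_0\wedge dP_1$, whose average over $\xi_0$ is $dP_1\wedge dP_2$. By \eqref{eq:K}, it follows that $K$ depends only on the function
\[
c(\xi_0,\xi_1,\xi_2)=\E[o(t_0,t_1,t_2)\mid\xi_0,\xi_1,\xi_2].
\]
It also follows that $K(0)$ and $dK(0)$ are continuous under a.e.\ convergence of $c$.

We begin with an example for the trivial group. Let $J\subset\partial\D$ be an arc, and let $\mu_z$ be the image of $\lambda_z$ under the map that reflects $J$ onto itself and fixes its complement. The corresponding function $c_J$ equals $-o$ on triples with at least two points in $J$, and equals $o$ on the other triples.

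Suppose that $J=\{e^{ix}:|x|<s\}$, and cut the circle at $-1$. Compared with the family $\lambda_z$, the sign in \eqref{eq:K} changes exactly for pairs of points in $J$. Hence
\[
1+K(0)=\frac1\pi\iint_{-s<x_1<x_2<s}\sin(x_2-x_1)\,dx_1dx_2=\frac{2s-\sin2s}{\pi}.
\]
The assignment $J\mapsto c_J$ commutes with $\PSL$, so the same formula holds at every $z$ with $s=\pi\lambda_z(J)$. Differentiating the Poisson integral gives $|ds|_\hyp=\sin s$. Thus
\begin{equation}\label{eq:model}
1+K=\frac{2s-\sin2s}\pi,\qquad|dK|_\hyp=\frac4\pi\sin^3s .
\end{equation}
In particular $|dK|_\hyp/(1-|K|)\to3$ as $s\to0$. The optimality in (1) now follows from the next claim.

\begin{claim}
Let $J$ be an arc of length less than $\pi$. Then $c_J$ is an a.e.\ limit of functions $c$ of harmonic measures for actions of uniform lattices of genus two.
\end{claim}

\begin{proof}
Take a closed hyperbolic surface $\G\backslash\D$ of genus two with a separating simple closed geodesic of length $\varepsilon$. Normalize $\G$ so that one lift $g_1$ of this geodesic joins the endpoints of $J$, and let $g_2,g_3,\dots$ be the other lifts. By the collar lemma, $\inf_{j\ge2}d_\hyp(0,g_j)\to\infty$ as $\varepsilon\to0$. In particular we may assume that no lift contains $0$.

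Let $J_j$ be the open arc cut off by $g_j$ on the side not containing $0$. Any two of these arcs are nested or disjoint, and their lengths tend to $0$. Let $Z$ be the complement in $\partial\D$ of their endpoints. For distinct points of $Z$ put
\[
c(\xi_0,\xi_1,\xi_2)=(-1)^N o(\xi_0,\xi_1,\xi_2),
\]
where $N<\infty$ is the number of arcs $J_j$ containing at least two of the three points. As $\varepsilon\to0$ we have $\sup_{j\ge2}\lambda(J_j)\to0$, so $c\to c_J$ a.e. It remains to realize $c$ by an action.

The function $c$ is a cyclic order on $Z$. Indeed, reversing an interval of a cyclic order gives another cyclic order, and it changes the orientation of exactly those triples with at least two points in the interval. Each $J_j$ remains an interval when another of these arcs is reversed. On a finite subset of $Z$, only finitely many reversals have any effect.

The function $c$ is also $\G$-invariant. Moving the base point $0$ across $g_j$ replaces $J_j$ by the complementary arc, which changes $N$ by $\pm1$. The segment from $0$ to $\gamma0$ crosses an even number of lifts, because the closed geodesic separates.

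Fix $\zeta\in Z$ and put $\phi(\xi)=2\pi\lambda(\{\eta:c(\zeta,\eta,\xi)=1\})$. The $n$-th moment of $\phi/2\pi$ is the probability that a specified one of $n+1$ independent points comes last after $\zeta$, which is $1/(n+1)$. So $\phi$ is uniformly distributed. Since $\phi$ is monotone for the order $c$, it follows that $o(\phi(\xi_0),\phi(\xi_1),\phi(\xi_2))=c(\xi_0,\xi_1,\xi_2)$ a.e.

Put $\mu_z=\phi_*\lambda_z$. These measures are equivalent to $\lambda$, so each $\varphi(z,\cdot)$ is a homeomorphism. For a.e.\ $(\xi,\xi')$, the $\mu_{\gamma0}$-mass of the arc from $\phi(\gamma\xi)$ to $\phi(\gamma\xi')$ is the $\lambda_{\gamma0}$-mass of the $c$-interval from $\gamma\xi$ to $\gamma\xi'$. By the invariance of $c$, this is the $\lambda$-mass of the arc from $\phi(\xi)$ to $\phi(\xi')$. Thus $\varphi(\gamma0,\phi(\gamma\xi))-\phi(\xi)$ is a.e.\ constant modulo $2\pi$.

Consequently $\phi\circ\gamma=\rho(\gamma)\circ\phi$ a.e.\ for a homeomorphism $\rho(\gamma)\in\Homeo$, which is unique because $\phi_*\lambda$ has full support. Then $\rho$ is a homomorphism, and $\mu$ is a harmonic measure for $\rho$ with the given function $c$.
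\end{proof}

\subsection{Step 5: The Gauss--Bonnet formula}

We prove a version with an error term, which needs no assumption on the area of $\Sigma$.

\begin{prop}\label{prop:GB}
Let $\G$ be torsion-free, and let $S\subset\Sigma$ be a compact connected subsurface with nonempty smooth boundary. Then
\[
\Bigl|e(\rho;S)-\frac1{2\pi}\int_SK\vol\Bigr|\le\length(\partial S).
\]
\end{prop}

\begin{proof}
Pull everything back to the universal cover $\tilde S$, and use a lift $\tilde\rho$ as in Section \ref{s:euler} to define $\beta_\gamma$ for $\gamma\in\pi_1S$. These functions form a real-valued cocycle. By a partition of unity there is a smooth function $u$ on $\tilde S$ with $u\circ\gamma-u=\beta_\gamma$. The form $\alpha-du$ descends to $S$, and Stokes' theorem gives
\[
\int_SK\vol=\sum_i\int_{c_i}(\alpha-du).
\]

Fix $t\in\R$. We have
\[
\alpha-d_z\varphi(z,t)=\int_{[t,t+2\pi)}d_z\bigl(\varphi(z,s)-\varphi(z,t)\bigr)\,\mu_z(ds).
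\]
The harmonic functions $\varphi(\cdot,s)-\varphi(\cdot,t)$ take values in $[0,2\pi]$. By Harnack's inequality, the form above has norm at most $2\pi$.

Let $c=c_i$, and lift its $n$-th power to a path from $z$ to $c^nz$. The integral of $du$ along this path is
\[
\beta_{c^n}(z)=\varphi(c^nz,t)-\varphi(z,\tilde\rho(c)^{-n}t).
\]
Therefore
\[
\Bigl|\,n\int_c(\alpha-du)-\varphi(z,\tilde\rho(c)^{-n}t)+\varphi(z,t)\Bigr|\le2\pi n\length(c).
\]
Since $|\varphi(z,s)-s|\le2\pi$ for all $s$, dividing by $2\pi n$ and letting $n\to\infty$ yields
\[
\Bigl|\frac1{2\pi}\int_c(\alpha-du)+\tau(\tilde\rho(c))\Bigr|\le\length(c).
\]
Summing over the boundary loops finishes the proof.
\end{proof}

If $\G$ is a torsion-free lattice, take $S$ to be the complement of small horoball neighborhoods of the cusps, or of a small disk when there are no cusps. Then $e(\rho;S)=e(\rho)$. As the removed part shrinks, its area and $\length(\partial S)$ tend to $0$. Since $K$ is bounded, we obtain (4). For a general lattice, both sides of (4) are multiplied by $[\G:\Pi]$ on passing to a torsion-free subgroup $\Pi$ of finite index. This completes the proof of Theorem \ref{thm:main}.

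\section{Applications to rigidity theory}

Let $f:\D\to\D$ be a nonconstant holomorphic map, and $\m:S^1\to S^1$ a continuous monotone map of degree one. We say that $\mu$ is \emph{induced by} $(f,\m)$ if
\[
\m_*\mu_z=\lambda_{f(z)}\qquad(z\in\D).
\]
The first two statements of this section hold for every discrete group $\G$.

\begin{lem}\label{lem:induced}
Suppose that $\mu$ is induced by $(f,\m)$. Then \eqref{eq:Poi} holds, where $\nu$ is the unique measure with $\m_*\nu=\lambda$, and
\[
K\vol=-I\vol=-f^*\vol .
\]
Moreover, there is a homomorphism $\rho_1:\G\to\PSL$ such that $f$ is $\rho_1$-equivariant and $\m$ is a semiconjugacy from $\rho$ to $\rho_1$.
\end{lem}

\begin{proof}
The map $\m$ is injective outside countably many closed arcs, which are its nontrivial fibers. These are null for any measure whose image has no atoms. Such a measure is therefore determined by its image, and \eqref{eq:Poi} follows. Since $|d\log P|_\hyp=1$ and $f$ is conformal, we get $I\vol=f^*\vol$.

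Let $\varphi^\lambda$ and $\alpha^\lambda$ be the objects of Step 1 for the family $\lambda_z$, and let $\tilde\m$ be a lift of $\m$ to $\R$. Then $\varphi(z,t)-\varphi^\lambda(f(z),\tilde\m(t))$ does not depend on $t$. So $\alpha-f^*\alpha^\lambda$ is exact, and $K\vol=-f^*\vol$.

Given $\gamma$, choose $g,g'\in\PSL$ with $gf(0)=g'f(\gamma0)=0$. The maps $g\circ\m$ and $g'\circ\m\circ\rho(\gamma)$ are continuous and monotone of degree one, and both send $\mu_0$ to $\lambda$. Each is then a distribution function of $\mu_0$, so they differ by a rotation. Hence $\m\circ\rho(\gamma)=\rho_1(\gamma)\circ\m$ for some $\rho_1(\gamma)\in\PSL$. As $\m$ is onto, $\rho_1$ is a homomorphism. Finally, $\lambda_{f(\gamma z)}=\m_*\rho(\gamma)_*\mu_z=\lambda_{\rho_1(\gamma)f(z)}$, so $f$ is equivariant.
\end{proof}

The next proposition treats the cases of equality in Theorem \ref{thm:main} (2) and (3).

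\begin{prop}\label{prop:eq}
In each of the following cases, $\mu$ is induced by some pair $(f,\m)$.
\begin{enumerate}
\item[(i)] $K=-I$ on $\D$, and $K\not\equiv0$.
\item[(ii)] $B(k,k)=1$ for some $k\in H^2_0$ of norm $1$. In this case one can take $f$ to be a constant multiple of $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $H(z,\theta)=h(z,q(\theta))$ and $\mu'_z=H(z,\cdot)\lambda$. This family is a harmonic measure for the trivial group, and it has no atoms. It has the same function $I$ as $\mu$. By \eqref{eq:ties} and \eqref{eq:K}, it also has the same function $K$. The distribution function of $\mu'_z$ is
\[
\Phi(z,\theta)=\int_0^\theta H(z,s)\,ds .
\]
It is harmonic in $z$, and is Lipschitz and strictly increasing in $\theta$.

By \eqref{eq:defect}, the equality $K(0)=-I(0)$ forces $\hat k_0(n)=0$ for $n\ne1$. That is, $\partial_{\bar z}\log H(0,\theta)$ is a constant multiple of $e^{i\theta}$ for a.e.\ $\theta$. Moving the origin to $z$, we find a complex number $a(z)$ such that
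\[
\partial_{\bar z}\log H(z,\theta)=a(z)\,e^{i\Phi(z,\theta)}\quad\text{for a.e. }\theta .
\]
Multiplying by $H=\partial_\theta\Phi$ and integrating in $\theta$ gives
\[
\partial_{\bar z}\Phi=-ia\,(e^{i\Phi}-1)
\]
for all $z$ and $\theta$. For $0<\theta<2\pi$, put $V=-\cot(\Phi/2)$. The equation then becomes linear:
\begin{equation}\label{eq:linear}
\partial_{\bar z}V=a\,(i-V).
\end{equation}

For $\theta\ne\theta'$, the real function $\log|V(z,\theta)-V(z,\theta')|$ has $\bar z$-derivative $-a(z)$. So any two of these functions differ by a constant. It follows that
\[
V(z,\theta)=\frac{V(0,\theta)-u(z)}{v(z)}
\]
for smooth real functions $u$ and $v>0$. Substituting in \eqref{eq:linear} and comparing the coefficients of $V$ and $1$, we get $v_{\bar z}=av$ and $u_{\bar z}=-iav$. Thus $u+iv$ is a holomorphic map from $\D$ to the upper half-plane.

Under $\mu'_z$, the variable $\Phi(z,\cdot)$ is uniform, so $V(z,\cdot)$ has the standard Cauchy distribution. Hence the distribution of $V(0,\cdot)$ is the harmonic measure of the upper half-plane seen from $u(z)+iv(z)$. The Cayley transform $w\mapsto(w-i)/(w+i)$ sends $V(0,\theta)$ to $e^{i\theta}$. Let $f$ be its composite with $u+iv$. Then $\mu'_z=\lambda_{f(z)}$, and $f$ is nonconstant because $K\not\equiv0$.

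If $f(z)\ne0$, the density $H(z,\cdot)=P(f(z),\cdot)$ is not constant on any interval. An atom of $\mu_0$ would give an interval on which $q$, and hence $H(z,\cdot)$, is constant. So $\mu_0$ has no atoms. Therefore $\m=e^{i\varphi(0,\cdot)}$ is continuous and monotone of degree one, and $\m_*\mu_z=\mu'_z=\lambda_{f(z)}$.

(ii) By \eqref{eq:fourier} and Bessel's inequality, $|\hat k(1)|=1$ and $k(\xi)=\hat k(1)e^{i\theta}$ a.s. Thus $f=k/\hat k(1)$ is an inner function with $f(0)=0$, and $e^{i\theta}=f(\xi)$ a.s. In particular $\theta$ is a function of $\xi$, which by the definition of $\theta$ excludes atoms of $\mu_0$. With $\m=e^{i\varphi(0,\cdot)}$ we have $\m(t)=f(\xi)$ a.s., so $\m_*\mu_z=f_*\lambda_z=\lambda_{f(z)}$.
\end{proof}

For the converse we use Hopf's theorem that a lattice acts ergodically on $\partial\D\times\partial\D$. This kind of argument is standard for boundary maps.

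\begin{lem}\label{lem:unique}
Let $\G$ be a lattice, $\rho_1:\G\to\PSL$ a homomorphism, and $f:\D\to\D$ a nonconstant $\rho_1$-equivariant holomorphic map. Then $f$ is inner. If $\m$ is a semiconjugacy from $\rho$ to $\rho_1$, then every harmonic measure for $\rho$ is induced by $(f,\m)$.
\end{lem}

\begin{proof}
The nontangential boundary values of $f$ are equivariant. If $f$ is not inner, then $|f(\xi)|<1$ a.e.\ by ergodicity, and $d_\hyp(f(\xi),f(\eta))$ is a.e.\ constant. Since $\D$ is separable, this function is arbitrarily small on sets of positive measure. So it vanishes and $f$ is constant, a contradiction.

Let $\{\nu_\xi\}$ be the family in \eqref{eq:bdry}, and put $\nu'_\xi=\m_*\nu_\xi$. The $\nu'_\xi$-mass of the open positively oriented arc from $f(\xi)$ to $f(\eta)$ is an invariant function of $(\xi,\eta)$. Hence it is a.e.\ constant. Now $f_*\lambda$ is equivalent to $\lambda$. So for a.e.\ $\xi$, the monotone function sending $w$ to the $\nu'_\xi$-mass of the open arc from $f(\xi)$ to $w$ is a.e.\ constant. Its limits as $w$ tends to $f(\xi)$ from the two sides are $0$ and $1-\nu'_\xi(\{f(\xi)\})$. Thus $\nu'_\xi$ is the Dirac measure at $f(\xi)$, and $\m_*\mu_z=f_*\lambda_z=\lambda_{f(z)}$.
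\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rig}]
Since $\vol(\Sigma)=2\pi|e(\Sigma)|$, inequality \eqref{eq:entMW} follows from Theorem \ref{thm:main} (2) and (4). Assume that $e(\rho)<0$, so that $K\not\equiv0$.

If (a) holds, the nonnegative continuous function $I+K$ has integral zero, and we are in case (i) of Proposition \ref{prop:eq}. If (c) holds, we are in case (ii). In both cases Lemma \ref{lem:induced} gives (d).

If (d) holds, Lemmas \ref{lem:unique} and \ref{lem:induced} give (a), (b), formula \eqref{eq:Poi} and the uniqueness of $\mu$.

It remains to show that (b) implies (c). The map $f$ in (b) is nonconstant, and we may assume that $f(0)=0$. For $\gamma\in\G$, the maps $f$ and $f\circ\gamma$ pull back the hyperbolic metric to the same metric. So they differ by an element of $\PSL$, first near a regular point and then everywhere. Hence $f$ is equivariant for a homomorphism $\G\to\PSL$, and it is inner by Lemma \ref{lem:unique}.

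By Lemma \ref{lem:induced}, the family $\{\lambda_{f(z)}\}$ has the same curvature as $\mu$, and therefore the same matrix $A$. For this family $e^{i\theta}=f(\xi)$, so $B(f,f)=1=\|f\|^2$ by \eqref{eq:fourier}. Since $\|A\|\le1$, the number $1$ is an eigenvalue of $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
We use the following theorem of Heins \cite{Heins}; see also \cite{McOwen,Troyanov}. Let $z_1,\dots,z_N$ be distinct points of a compact Riemann surface $X$, and let $b_j\ge-1$ satisfy $e(X)+\sum b_j<0$. Then there is a unique conformal metric of curvature $-1$ on $X\setminus\{z_j\}$ with cone angle $2\pi(1+b_j)$ at $z_j$, where angle $0$ means a cusp. Its area is $-2\pi(e(X)+\sum b_j)$.

If $\Sigma$ is closed, apply this to an effective divisor $\sum b_jz_j$ of degree $n-e(\Sigma)$. Otherwise, apply it to the compactification of $\Sigma$, with $b_j=-1+n-e(\Sigma)$ at one puncture and $b_j=-1$ at the others. In both cases the area is $-2\pi n$, and all cone angles inside $\Sigma$ are multiples of $2\pi$. So the metric has a holomorphic developing map $f:\D\to\D$, which is equivariant for its holonomy $\rho_1$. By Lemma \ref{lem:induced} and Theorem \ref{thm:main} (4), the harmonic measure $\{\lambda_{f(z)}\}$ has entropy $n/e(\Sigma)$, and $e(\rho_1)=n$. Together with \eqref{eq:entMW}, this determines the minimum.

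Let $\Sigma$ be closed, and take $(f,\rho_1)$ as in (d) for a minimizing action. The metric induced by $f$ has cone points along the branch divisor of $f$. This divisor has degree $n-e(\Sigma)$, by the area formula. By the uniqueness of the metric, the divisor determines $f$ up to $\PSL$, and hence determines $\rho_1$ up to conjugacy. Conversely, $\rho_1$ determines $f$, because $\{\lambda_{f(z)}\}$ is its only harmonic measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Har}]
Theorem \ref{thm:main} (1) gives $|d(1\pm K)|_\hyp\le3(1\pm K)$. Integrating along geodesics proves the first assertion.

If the infimum vanishes, it follows that $K(0)=-1$, and then that $K\equiv-1$. So Proposition \ref{prop:eq} (ii) applies with $k(\xi)=\xi$, and $f$ is a rotation. After composing $\m$ with the inverse rotation, we may assume that $f$ is the identity. Lemma \ref{lem:induced} then gives $\rho_1=\rho_0$.

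The last assertion holds because $\delta$ is the mean value of $1+K$ on $\Sigma$.
\end{proof}

\begin{rem}\label{rem:open}
The example \eqref{eq:model} shows that Theorem \ref{thm:main} (1) is asymptotically sharp as $|K|\to1$. We do not know whether this example maximizes $|dK|_\hyp$ for each prescribed value of $K$. Also, by the proof of Theorem \ref{thm:rig}, a curvature of the form $-f^*\vol$ determines a lattice action up to semiconjugacy. We do not know whether $K$ determines the real bounded Euler class of an arbitrary lattice action.
\end{rem}

\end{document}
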